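\documentclass{amsart}
\usepackage{amssymb}
\usepackage[all]{xy}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\ku}{\mathbf{ku}}
\newcommand{\K}{K^{\mathrm{def}}}
\newcommand{\Rd}{R^{\mathrm{def}}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\Pol}{\mathcal{P}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Ind}{\mathrm{Ind}}
\newcommand{\Sym}{\mathrm{Sym}}
\DeclareMathOperator*{\holim}{holim}

\title{The failure of Bott periodicity and excision in deformation $K$--theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

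\begin{document}

\begin{abstract}
Unitary deformation $K$--theory is a module over connective complex $K$--theory, built from the finite dimensional representations of a discrete group. In the published computations its Bott map is an isomorphism in high degrees, as in the Quillen--Lichtenbaum conjecture. We show that this periodicity fails for a linear group with a finite two-dimensional classifying space. The group is an amalgam of two free-by-cyclic groups. Its stable moduli space of representations has nonzero rational homotopy in every degree, and neither the excision map nor the Atiyah--Segal map is injective in any odd degree greater than one. This answers two questions of Ramras. Periodicity also fails for a surface bundle over a surface and for a torsion-free hyperbolic group. The proof uses an Eilenberg--Moore theorem for deformation $K$--theory.
\end{abstract}

\maketitle

\section{Introduction}

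Let $G$ be a finitely generated group. The spaces $\Hom(G,U(n))$, with conjugation and block sum, form a topological permutative category. Its $K$--theory spectrum is the unitary form of Carlsson's deformation $K$--theory $\K(G)$~\cite{Carlsson}, a module over $\ku=\K(\{1\})$. Lawson~\cite{Lawson-Bott} identified the cofiber of the Bott map $\beta\colon\Sigma^2\K(G)\to\K(G)$ with the spectrum $\Rd(G)$ obtained by group completing the moduli space
$$\M(G)=\coprod_{n\geq 0}\Hom(G,U(n))/U(n).$$
So $\K(G)$ is periodic in high degrees exactly when this stable moduli space has only finitely many nonzero homotopy groups.

Two comparison maps are used to study $\K(G)$. For an amalgamated product there is the excision map
\begin{equation}\label{ex}
\Phi\colon \K(G*_CH)\longrightarrow \holim\big(\K(G)\longrightarrow\K(C)\longleftarrow\K(H)\big),
\end{equation}
and for any group there is the Atiyah--Segal map $\alpha\colon\K_m(G)\to K^{-m}(BG)$. Ramras~\cite{Ramras-excision} proved that $\Phi$ is an equivalence when $C$ is trivial. He observed that it fails in degree zero for connected sums of surfaces, and later proved that in this case the failure is confined to degree zero~\cite{Ramras-moduli}. We show that in general no range of high degrees is safe.

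For $k\geq1$, let $N_k$ be the free group on $\xi,w_0,\dots,w_k$, and let $A_k=N_k\rtimes_\theta\Z$, where
\begin{equation}\label{theta}
\theta(\xi)=\xi,\qquad \theta(w_i)=w_{i+1}w_i\ \ (0\leq i<k),\qquad \theta(w_k)=\xi w_k\xi^{-1}.
\end{equation}
Write $\Lambda=\Q[\beta]$, with $\beta$ in degree $2$. Our main result concerns the double of $A_k$ along $N_k$.

\medskip
\noindent{\bf Theorem \ref{main}.}
{\sl The group $P_k=A_k*_{N_k}A_k$ is linear over $\Z$ and has a finite two-dimensional classifying space. The graded $\Lambda$--module $\K_*(P_k)\otimes\Q$ has a direct summand isomorphic to
$$\Lambda\oplus(\Sigma\Lambda)^4\oplus(\Sigma^2\Lambda)^4\oplus\bigoplus_{i=2}^{k+1}\Sigma^{2i}\Lambda\ \oplus\ \bigoplus_{i=1}^{\infty}\Sigma^{2i+1}\Lambda/(\beta^k).$$
Moreover:
\begin{enumerate}
\item $\Rd_m(P_k)\otimes\Q\neq0$ for every $m\geq0$. For odd $m\geq 2k+1$, the Bott map $\K_m(P_k)\to\K_{m+2}(P_k)$ is rationally neither injective nor surjective.
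\item The kernels of $\Phi$ and $\alpha$ have positive rank in every odd degree $m\geq3$.
\item The map $\alpha$ is not rationally surjective in any even degree $0\leq m\leq 2k$.
\end{enumerate}}
\medskip

The vertex and edge groups here are as simple as one could ask: $\K_*(A_k)$ and $\K_*(N_k)$ are free $\Z[\beta]$--modules on generators of degree at most two.

The interest of the theorem comes from the analogy with the Quillen--Lichtenbaum conjecture, which has guided the subject. Deformation $K$--theory is periodic above the cohomological dimension for free groups~\cite{Lawson-Bott}, for aspherical surfaces and their products~\cite{Ramras-YM,Ramras-moduli}, and for crystallographic groups (with the virtual dimension)~\cite{Ramras-cryst}. The Atiyah--Segal map can fail to be surjective in low degrees~\cite{Baird-Ramras}. It can also fail to be an isomorphism in high degrees, as it does for the Heisenberg group and for infinite groups with property~(T)~\cite{Lawson-Bott,Ramras-TAS}, but those examples are still periodic.

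Ramras~\cite[Question 7.8]{Ramras-gc} asked whether every $S^d$--family of unitary characters is stably nullhomotopic once $d$ exceeds the rational cohomological dimension. This asks whether $\Rd_d(G)=0$ for such $d$. In the preceding question he asked for a spherical family of characters that does not come, even stably, from a family of representations. Theorem~\ref{main} answers the first question negatively in every degree at once, and it provides the requested families (Remark~\ref{questions}). Periodicity also fails for a surface bundle over a surface, in contrast with products of surfaces, and for a torsion-free hyperbolic group (Corollary~\ref{geometric}). These results concern genuine representations. For approximate representations, Atiyah--Segal theorems have been obtained by Willett~\cite{Willett}; see also Bunke~\cite{Bunke}.

Here is the idea of the proof. A homomorphism $\phi\colon G\to\Z$ lets the circle $\T$ act on the representations of $G$, by twisting with characters of $\Z$. We model the homotopy orbits of this action by a spectrum $Y(G,\phi)$, which maps to $\K(\ker\phi)$. The main technical result computes the effect of this map.

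\medskip
\noindent{\bf Theorem \ref{EM}.}
{\sl Let $\phi\colon G\to\Z$ be surjective with finitely generated kernel $P$, and let $t$ be conjugation by an element of $\phi^{-1}(1)$. Suppose that $t$ has finite order on $\Hom(P,U(n))/U(n)$ for each $n$. Then $\pi_*Y(G,\phi)\otimes\Q$ maps isomorphically onto the generalized $1$--eigenspace of $t$ in $\K_*(P)\otimes\Q$, and this subspace is a direct summand as a $\Lambda$--module.}
\medskip

The hypothesis holds whenever $G$ is a product and $\phi$ is surjective on both factors. The group $P_k$ is such a kernel in $A_k\times F_2$. For a free group of rank two, $\pi_{2s+1}Y\otimes\Q$ is the space of polynomials of degree at most $s$. The structure of $A_k$ then produces a Mayer--Vietoris sequence in which one map is the $k$th finite difference. This operator is surjective on the space of all polynomials, which is what topological $K$--theory sees. It is not surjective on the polynomials of any bounded degree, and its cokernels make up the torsion in Theorem~\ref{main}.

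Several ingredients are borrowed. We rely throughout on Lawson's cofiber sequence and product formula. The definition of $Y$ copies Rector's form of the Eilenberg--Moore construction~\cite{Rector}. Proposition~\ref{descent} is an application of Deligne's cohomological descent~\cite{Deligne}. The rotation in Proposition~\ref{centralizer} is adapted from Cuntz's argument for free products of $C^*$--algebras~\cite{Cuntz}.

Section~\ref{prelim} collects the facts we need about deformation $K$--theory. Section~\ref{monoids} proves two results on commutative monoids, which are applied to representation spaces in Section~\ref{kernels}. Section~\ref{positive} establishes excision for certain extensions of centralizers and uses it to compute $Y$. The main theorem and its applications appear in Section~\ref{negative}.

\section{Deformation $K$--theory}\label{prelim}

All representations are finite dimensional and unitary. Limits, colimits and realizations of spectra are taken in the homotopical sense. We write $\K_m(G)=\pi_m\K(G)$, $\Rd_m(G)=\pi_m\Rd(G)$ and $\M_n(G)=\Hom(G,U(n))/U(n)$.

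For a commutative topological monoid $M$, let $R(M)$ be the connective spectrum whose spaces are the iterated classifying spaces $B^jM$, $j\geq1$. We form these from the singular complex of $M$. By definition $\Rd(G)=R(\M(G))$.

\begin{theorem}[Lawson~\cite{Lawson-prod,Lawson-Bott}]\label{Lawson}
On finitely generated groups, $\K$ is a contravariant functor to commutative $\ku$--algebras, with the following properties.
\begin{enumerate}
\item Passing to isomorphism classes of representations induces a natural equivalence $H\Z\wedge_{\ku}\K(G)\simeq\Rd(G)$.
\item External tensor product induces an equivalence $\K(G)\wedge_{\ku}\K(H)\simeq\K(G\times H)$.
\item $\K(\Z)\simeq\ku\vee\Sigma\ku$, the second summand being generated by the circle of characters of $\Z$.
\end{enumerate}
\end{theorem}

The first statement gives a natural long exact sequence
\begin{equation}\label{LES}
\cdots\longrightarrow\K_{m-2}(G)\stackrel{\beta}{\longrightarrow}\K_m(G)\longrightarrow\Rd_m(G)\longrightarrow\K_{m-3}(G)\longrightarrow\cdots.
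\end{equation}

A family of representations determines a vector bundle on the product of the parameter space with $BG$. This construction yields the Atiyah--Segal map, a natural map of ring spectra $\alpha\colon\K(G)\to F(BG_+,\ku)$~\cite{Ramras-TAS}. Put $\HH(X)=F(X_+,H\Q[\beta^{\pm1}])$, so that
$$\pi_m\HH(X)=\prod_{j\equiv m\ (2)}H^j(X;\Q),$$
with $\beta$ acting as the identity. Composing $\alpha$ with the Chern character gives a natural map $\chi\colon\K(G)\to\HH(BG)$.

\begin{lemma}\label{free}
If $F$ is free of finite rank $r$, then $\K(F)\simeq\ku\vee\bigvee_r\Sigma\ku$, and $\chi$ is a rational isomorphism on $\pi_m$ for all $m\geq0$. If $H$ is a finite product of such groups, then $\chi\colon\K(H)\to\HH(BH)$ becomes an equivalence after rationalizing and inverting $\beta$.
\end{lemma}

\begin{proof}
The circle of characters of $\Z$ determines the Poincar\'e line bundle on $S^1\times B\Z$, whose first Chern class is a generator. This settles the case $r=1$. The statement for $F$ follows from excision for free products~\cite{Ramras-excision}. The statement for $H$ follows from Theorem~\ref{Lawson}(2) and the K\"unneth formula, since $\chi$ is multiplicative.
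\end{proof}

By a \emph{polyhedron} we mean a space homeomorphic to a finite simplicial complex.

\begin{lemma}\label{polyhedra}
Let $P\leq G$ be finitely generated groups. The image of the restriction map $\M_n(G)\to\M_n(P)$ is a polyhedron. In particular $\M_n(G)$ is a polyhedron.
\end{lemma}

\begin{proof}
The spaces $\Hom(G,U(n))$ and $\Hom(P,U(n))$ are compact real algebraic sets, and restriction is a polynomial map. Since $U(n)$ is compact, finitely many invariant polynomials separate its orbits, and they embed $\M_n(P)$ in a Euclidean space. The image in question is thereby identified with a polynomial image of $\Hom(G,U(n))$. It is compact and semialgebraic, hence triangulable~\cite{Hironaka}.
\end{proof}

\section{Descent for commutative monoids}\label{monoids}

This section gives two criteria for comparing the rational homotopy types of spectra of the form $R(M)$.

We use the following standard properties of $R$. Homomorphisms that are homotopic through homomorphisms induce the same map on homotopy groups, and $(f+g)_*=f_*+g_*$. On simplicial commutative monoids, $R$ commutes with filtered colimits and with realizations (that is, diagonals), because each $B^j$ does. Finally, a homomorphism that is an isomorphism on rational homology induces a rational equivalence of spectra. Indeed, the bar spectral sequence shows that it is an isomorphism on each $H_*(B^jM;\Q)$, and
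$$\pi_mR(M)\otimes\Q=\operatorname*{colim}_j\widetilde H_{m+j}(B^jM;\Q).$$

\begin{definition}
A \emph{graded monoid} is a commutative topological monoid $M=\coprod_{n\geq0}M_n$ with $M_0=\{0\}$ and $M_n+M_{n'}\subset M_{n+n'}$, in which each $M_n$ is a polyhedron. Morphisms of graded monoids preserve degree.
\end{definition}

Write $\|X_\bullet\|$ for the thick realization of a simplicial space.

\begin{proposition}\label{descent}
Let $\epsilon\colon X_\bullet\to M$ be an augmented simplicial graded monoid. Suppose that for each $x\in M$, the fiber $\epsilon^{-1}(x)$ is a simplicial space whose levels are polyhedra, and that $\|\epsilon^{-1}(x)\|$ has the rational cohomology of a point. Then $|R(X_\bullet)|\to R(M)$ is a rational equivalence.
\end{proposition}

\begin{proof}
Fix $n$, and let $\epsilon_q\colon (X_q)_n\to M_n$ be the augmentation in simplicial degree $q$. Using Godement resolutions, the complexes $\mathbf R\epsilon_{q*}\Q$ form a first quadrant double complex of sheaves on $M_n$. Let $\mathcal F$ be its total complex.

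Each $\epsilon_q$ is a map of compact Hausdorff spaces, so proper base change applies. It identifies the cohomology of the stalk $\mathcal F_x$ with the sheaf cohomology of the simplicial space $\epsilon^{-1}(x)$. Sheaf cohomology and singular cohomology agree on polyhedra, so the hypothesis says that $\Q\to\mathcal F$ is a quasi-isomorphism. Taking hypercohomology gives
$$H^*(M_n;\Q)\cong H^*(\|(X_\bullet)_n\|;\Q);$$
compare~\cite[Section 5.3]{Deligne}.

Let $D$ be the diagonal of the singular complex of $X_\bullet$. We have shown that the homomorphism from $D$ to the singular complex of $M$ is a rational homology isomorphism. Since $R(D)\simeq|R(X_\bullet)|$, the proposition follows.
\end{proof}

\begin{proposition}\label{fixed}
Let $t$ be an automorphism of a graded monoid $M$ that has finite order on each $M_n$, and let $M^t$ be the submonoid of fixed points. Then every element of $\pi_*R(M)$ is fixed by a positive power of $t$, and inclusion induces an isomorphism
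$$\pi_*R(M^t)\otimes\Q\cong\big(\pi_*R(M)\otimes\Q\big)^t.$$
\end{proposition}

\begin{proof}
Let $M^{(e)}$ be the submonoid fixed by $t^e$. Each $M_n$ lies in some $M^{(e)}$, so $\pi_*R(M)$ is the colimit of the groups $\pi_*R(M^{(e)})$, with the integers $e$ ordered by divisibility. This gives the first assertion.

The inclusion $i\colon M^t\to M^{(e)}$ and the norm $\nu=1+t+\dots+t^{e-1}\colon M^{(e)}\to M^t$ are continuous homomorphisms. They satisfy $\nu i=e$ and $i\nu=\sum_{j<e}t^j$. Hence $i$ identifies $\pi_*R(M^t)\otimes\Q$ with the invariants in $\pi_*R(M^{(e)})\otimes\Q$. Now pass to the colimit.
\end{proof}

\section{Descent in deformation $K$--theory}\label{kernels}

We now apply the preceding results to the kernel of a homomorphism to $\Z$.

\begin{definition}
Let $H$ be finitely generated and let $\psi\colon H\to\Z$ be any homomorphism. The groups $H\times\Z^q$ form a cosimplicial group, with cofaces
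\begin{align*}
d^0(h,n_1,\dots,n_q)&=(h,\psi(h),n_1,\dots,n_q),\\
d^i(h,n_1,\dots,n_q)&=(h,n_1,\dots,n_i,n_i,\dots,n_q)\qquad(1\leq i\leq q),\\
d^{q+1}(h,n_1,\dots,n_q)&=(h,n_1,\dots,n_q,0),
\end{align*}
and with codegeneracies that delete a coordinate $n_i$. We define the connective $\ku$--module
$$Y(H,\psi)=|\K(H\times\Z^\bullet)|,$$
and write $Y(H)$ when $\psi$ is understood.
\end{definition}

This construction is contravariant in groups over $\Z$. The inclusion of $\ker\psi$ is a coaugmentation of the cosimplicial group. It gives a natural map $Y(H)\to\K(\ker\psi)$ when $\ker\psi$ is finitely generated, and in all cases a natural map
$$\chi\colon Y(H)\longrightarrow\HH(B\ker\psi).$$
By Theorem~\ref{Lawson}(1), the cofiber of $\beta$ on $Y(H)$ is $|\Rd(H\times\Z^\bullet)|$.

Suppose that $\psi$ is surjective, and choose $\tau\in H$ with $\psi(\tau)=1$. Conjugation by $\tau$ is an automorphism of the coaugmented cosimplicial group. We denote all the maps it induces by $t$. It is inner on each $H\times\Z^q$, so it acts as the identity on $|\Rd(H\times\Z^\bullet)|$. Therefore
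\begin{equation}\label{unipotent}
(t-1)\,\pi_mY(H)\subset\beta\,\pi_{m-2}Y(H).
\end{equation}

We need the following instance of Clifford theory. The circle $\T$ acts on representations of $H$ by $V\mapsto V\otimes z^\psi$, and $\mu_e\subset\T$ denotes the group of $e$th roots of unity.

\begin{lemma}\label{Clifford}
Let $\psi\colon H\to\Z$ be surjective with kernel $P$. Let $W$ be an irreducible representation of $P$ whose $t$--orbit has finite size $e$, and put $H_e=\psi^{-1}(e\Z)$. Then $W$ extends to $H_e$. The irreducible representations of $H$ that contain $W$ are those induced from its extensions to $H_e$. They form one $\T$--orbit, with stabilizer $\mu_e$, and each restricts to $W\oplus tW\oplus\dots\oplus t^{e-1}W$. Every irreducible representation of $H$ arises in this way.
\end{lemma}

\begin{proof}
An extension $\widetilde W$ amounts to a unitary operator implementing conjugation by $\tau^e$ on $W$. Such an operator exists and is unique up to a scalar. The representation $\Ind_{H_e}^H\widetilde W$ restricts to $P$ as the sum of the $e$ distinct conjugates of $W$. It is therefore irreducible, and it determines $\widetilde W$ as its $W$--isotypic component. Twisting by $z^\psi$ multiplies $\widetilde W(\tau^e)$ by $z^e$.

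Conversely, let $V$ be an irreducible representation of $H$, and let $W$ be an irreducible summand of $V|_P$. Its orbit is finite because $V$ is finite dimensional. Then $V$ is induced from its $W$--isotypic component, which has the form $\widetilde W\otimes U$ for an irreducible representation $U$ of $H_e/P\cong\Z$. Thus $U$ is a character.
\end{proof}

\begin{theorem}\label{EM}
Let $\phi\colon G\to\Z$ be surjective with finitely generated kernel $P$, and let $t$ be conjugation by an element of $\phi^{-1}(1)$. Suppose that $t$ has finite order on $\M_n(P)$ for each $n$. Then $\pi_*Y(G,\phi)\otimes\Q$ maps isomorphically onto the generalized $1$--eigenspace of $t$ in $\K_*(P)\otimes\Q$, and this subspace is a direct summand as a $\Lambda$--module.
\end{theorem}

\begin{proof}
Each element of $\M(P)^t$ can be written uniquely as $x=\sum_i m_iO_i$, where the $O_i$ are the sums over distinct $t$--orbits of irreducible representations. By Lemma~\ref{Clifford}, $\M(P)^t$ is the image of $\M(G)$, so it is a graded monoid by Lemma~\ref{polyhedra}. Restriction to $P$ gives an augmented simplicial graded monoid
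$$\epsilon\colon\M(G\times\Z^\bullet)\longrightarrow\M(P)^t.$$
We will check the hypothesis of Proposition~\ref{descent}.

An irreducible representation of $G\times\Z^q$ is a tuple $(V,z_1,\dots,z_q)$, with $V$ an irreducible representation of $G$ and $z_j\in\T$. The face $d_0$ replaces $(V,z_1)$ by $V\otimes z_1^\phi$, the inner faces multiply adjacent $z_j$, and the last face forgets $z_q$. Let $e_i$ be the size of the orbit defining $O_i$. By Lemma~\ref{Clifford} and uniqueness of the decomposition into irreducibles, direct sum gives a continuous bijection
$$\prod_i\Sym^{m_i}\big(\T/\mu_{e_i}\times\T^q\big)\longrightarrow\epsilon_q^{-1}(x).$$
It is a homeomorphism, since the source is compact and the target is Hausdorff. In particular the fibers are polyhedra.

The simplicial space $q\mapsto\T/\mu_e\times\T^q$ is the bar construction for the action of $\T$ on $\T/\mu_e$. Its realization is $B\mu_e$, which is rationally acyclic. So $\epsilon^{-1}(x)$ is the quotient, by a finite group, of a simplicial space with rationally acyclic realization. Rational cohomology of such a quotient is given, in each simplicial degree, by taking invariants. Hence $\|\epsilon^{-1}(x)\|$ is rationally acyclic too. Propositions~\ref{descent} and~\ref{fixed} now give
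\begin{equation}\label{modbeta}
\pi_*|\Rd(G\times\Z^\bullet)|\otimes\Q\ \cong\ \big(\Rd_*(P)\otimes\Q\big)^t.
\end{equation}

It remains to pass from $\Rd$ to $\K$. Tensor the sequence (\ref{LES}) for $P$ with $\Q$, and regard it as a sequence of $\Q[t]$--modules. By Proposition~\ref{fixed}, $\Rd_*(P)\otimes\Q$ is a torsion module whose $(t-1)$--primary part consists of the invariants. By induction on $m$, each $\K_m(P)\otimes\Q$ is a torsion module as well. Taking $(t-1)$--primary parts is exact on torsion modules. It also selects a direct summand, compatibly with $\beta$.

By (\ref{unipotent}), each $\pi_mY(G)\otimes\Q$ is $(t-1)$--primary. So the long exact sequence of $\beta$ for $Y(G)$ maps to the $(t-1)$--primary part of (\ref{LES}). This map is an isomorphism on the cofiber terms by (\ref{modbeta}). The five lemma and induction on $m$ complete the proof.
\end{proof}

The finite order hypothesis is automatic for fiber products.

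\begin{lemma}\label{product}
Let $\phi_1\colon G_1\to\Z$ and $\phi_2\colon G_2\to\Z$ be surjections from finitely generated groups. Then $\phi=\phi_1+\phi_2\colon G_1\times G_2\to\Z$ satisfies the hypotheses of Theorem~\ref{EM}.
\end{lemma}

\begin{proof}
Let $P=\ker\phi$ and $L_i=\ker\phi_i$, and choose $\tau_i\in G_i$ with $\phi_i(\tau_i)=1$. Then $P$ is generated by $L_1\times L_2$ and $p=(\tau_1,\tau_2^{-1})$. Each $L_i$ is generated by the $\tau_i$--conjugates of finitely many elements, and $p$ acts on $L_i$ as $\tau_i^{\pm1}$. So $P$ is finitely generated. We take $t$ to be conjugation by $(\tau_1,1)$.

Let $W$ be an irreducible representation of $P$, and apply Lemma~\ref{Clifford} to $\phi_1|_P$. It shows that $W$ is induced from a representation $\widetilde U$ of $P_e=\langle L_1\times L_2,p^e\rangle$ for some $e\leq\dim W$. Here $\widetilde U$ extends an irreducible representation $U_1\boxtimes U_2$ of $L_1\times L_2$ that is fixed by $p^e$.

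It follows that $U_i$ is fixed by $\tau_i^e$, so it extends to a representation $\widetilde U_i$ of $\phi_i^{-1}(e\Z)$. After rescaling the operator $\widetilde U_1(\tau_1^e)$, we may assume that $\widetilde U_1\boxtimes\widetilde U_2$ restricts to $\widetilde U$. Thus $\widetilde U$ extends to a group containing $(\tau_1^e,1)$. Hence $t^e$ fixes the class of $\widetilde U$, and so it fixes that of $W$. We conclude that $t^{n!}$ acts trivially on $\M_n(P)$.
\end{proof}

\section{Excision for extensions of centralizers}\label{positive}

To compute $Y$ we need one case in which excision does hold. Recall that $C\leq H$ is a \emph{virtual retract} if there is a finite index subgroup $H_0\leq H$ that contains $C$ and admits a retraction $r\colon H_0\to C$.

\begin{proposition}\label{centralizer}
Let $C$ be a virtual retract of a finitely generated group $H$, and let $E=H*_C(C\times\langle b\rangle)$ with $\langle b\rangle\cong\Z$. Then the square
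$$\xymatrix{\K(E)\ar[r]\ar[d]_{\pi}&\K(H)\ar[d]\\ \K(C\times\langle b\rangle)\ar[r]&\K(C)}$$
is homotopy cartesian. For any homomorphism $E\to\Z$, so is the corresponding square of spectra $Y$.
\end{proposition}

\begin{proof}
The total fiber of the square is a $\ku$--module that is bounded below. It therefore vanishes if the cofiber of $\beta$ on it does. By Theorem~\ref{Lawson}(1), it is enough to treat the square of spectra $\Rd$.

A representation of $E$ is a pair $(V,u)$, where $V$ is a representation of $H$ and $u$ is a unitary operator commuting with $C$. Representations of $C\times\langle b\rangle$ are pairs $(W,u)$ in the same way. On both moduli spaces, let $\kappa$ be the idempotent endomorphism that replaces $u$ by $1$. The horizontal maps are split by the retractions that kill $b$, so the homotopy groups of their fibers are the kernels of $\kappa_*$. We must show that $\pi_*$ is an isomorphism between these kernels.

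For a representation $W$ of $C$, put $I(W)=\Ind_{H_0}^Hr^*W$. Separating the identity coset gives a natural orthogonal decomposition $I(W)|_C=W\oplus I'(W)$. Define a continuous homomorphism
$$J\colon\M(C\times\langle b\rangle)\longrightarrow\M(E),\qquad J(W,u)=(I(W),u\oplus1).$$
Both $J$ and $\pi$ commute with $\kappa$. We have $\pi J(W,u)=(W,u)\oplus(I'(W),1)$, and the second summand depends only on $\kappa(W,u)$. Hence $\pi_*J_*$ is the identity on $\ker\kappa_*$.

For the other composite, consider the representation $V\oplus I(V|_C)$ of $H$. Its restriction to $C$ is $V\oplus V\oplus I'(V|_C)$. Rotation of the first two summands through an angle $s\in[0,\pi/2]$ commutes with $C$. Conjugating $u\oplus1\oplus1$ by these rotations gives a path
$$\text{from}\quad (V,u)\oplus(I(V|_C),1)\quad\text{to}\quad(V,1)\oplus(I(V|_C),u\oplus1).$$
The path is continuous in $(V,u)$, and it respects isomorphisms and direct sums. It is thus a homotopy through homomorphisms from $1+J\pi\kappa$ to $\kappa+J\pi$. Hence $J_*\pi_*$ is the identity on $\ker\kappa_*$.

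Finally, $E\times\Z^q$ is obtained in the same way from the virtual retract $C\times\Z^q$ of $H\times\Z^q$. Realizations of spectra preserve homotopy cartesian squares, which gives the statement for $Y$.
\end{proof}

From now on, a free group of rank two is equipped with the homomorphism to $\Z$ that sends its first generator to $1$ and its second to $0$.

\begin{lemma}\label{rules}
Let $\psi\colon H\to\Z$ be a homomorphism from a finitely generated group.
\begin{enumerate}
\item For the homomorphism $(h,n)\mapsto\psi(h)+n$, whose kernel is isomorphic to $H$, the map $Y(H\times\Z)\to\K(H)$ is an equivalence.
\item For the sum of the given homomorphisms on $H\times F_2$, there is an equivalence of $\ku$--modules $Y(H\times F_2)\simeq\K(H)\vee\Sigma Y(H)$.
\item For the trivial group, $\pi_*Y(\{1\})$ is a free $\Z[\beta]$--module with one generator in each even degree $0,2,4,\dots$.
\end{enumerate}
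\end{lemma}

\begin{proof}
(1) After an automorphism of $H\times\Z$, the homomorphism is the projection to $\Z$. Deleting that coordinate gives an extra codegeneracy for the coaugmented cosimplicial group.

(2) Write $F_2=\langle s_1,s_2\rangle$, so that $H\times F_2=(H\times\langle s_1\rangle)*_H(H\times\langle s_2\rangle)$. By Proposition~\ref{centralizer}, $Y(H\times F_2)$ is the pullback of
$$Y(H\times\langle s_1\rangle)\longrightarrow Y(H)\longleftarrow Y(H\times\langle s_2\rangle).$$
The left term is $\K(H)$ by (1). Since $s_2$ maps to $0$, Theorem~\ref{Lawson} identifies the right term with $Y(H)\wedge_{\ku}\K(\Z)\simeq Y(H)\vee\Sigma Y(H)$. Under this identification the right-hand map is projection to the first summand.

(3) By Theorem~\ref{Lawson}, the quotient of $\K(\Z^q)$ by its degenerate part is $\Sigma^q\ku$. So the skeletal filtration of $Y(\{1\})$ has quotients $\Sigma^{2q}\ku$. All their homotopy is in even degrees.
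\end{proof}

Let $F=\langle\tau,c\rangle$ be free, and let $F_\infty$ be the kernel of $F\to\Z$. It is free on the elements $\tau^jc\tau^{-j}$, so evaluation on these elements identifies $H^1(F_\infty;\Q)$ with the space $\Q^\Z$ of functions $\Z\to\Q$. Here $t$ acts by the shift, and $\Delta=t-1$ is the finite difference operator. Let $\Pol_s=\ker\Delta^{s+1}$ be the space of polynomial functions of degree at most $s$, and let $\Pol=\bigcup_s\Pol_s$.

\begin{proposition}\label{polynomials}
For $s\geq0$, the map $\chi\colon Y(F)\to\HH(BF_\infty)$ induces isomorphisms
$$\pi_{2s}Y(F)\otimes\Q\cong H^0(F_\infty;\Q)=\Q,\qquad \pi_{2s+1}Y(F)\otimes\Q\cong\Pol_s.$$
In odd degrees, $\beta$ corresponds to the inclusion $\Pol_s\subset\Pol_{s+1}$.
\end{proposition}

\begin{proof}
Lemma~\ref{rules} gives $Y(F)\simeq\ku\vee\Sigma Y(\{1\})$. Hence $\pi_*Y(F)\otimes\Q$ is a free $\Lambda$--module, of dimension $1$ in degree $2s$ and of dimension $s+1$ in degree $2s+1$.

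We next show that $\chi$ is rationally injective. By freeness we may invert $\beta$. Lemma~\ref{free} then replaces $Y(F)$ by $|\HH(BF\times(B\Z)^\bullet)|$. By the K\"unneth formula this is the periodic form of the Eilenberg--Moore bar construction on rational cochains,
$$C^*(BF)\otimes^{\mathbf L}_{C^*(B\Z)}\Q.$$

We recall its standard description (compare~\cite{Dwyer}). Regard $\Pol$ as a local system on $B\Z$. Since $\Delta$ is surjective on $\Pol$ with kernel the constants, $C^*(B\Z;\Pol)\simeq\Q$ as a $C^*(B\Z)$--module. The product map
$$C^*(BF)\otimes^{\mathbf L}_{C^*(B\Z)}C^*(B\Z;V)\longrightarrow C^*(BF;V)$$
is an equivalence for $V=\Q$. It is then an equivalence for $V=\Pol_s$ by induction, and for $V=\Pol$ because $BF$ and $B\Z$ are finite complexes. So the bar construction computes $H^*(F;\Pol)$, and its map to $H^*(F_\infty;\Q)=H^*(F;\Q^\Z)$ is induced by the inclusion $\Pol\subset\Q^\Z$.

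For $V=\Pol$ or $V=\Q^\Z$ we have $H^0(F;V)=\Q$ and
$$H^1(F;V)=V^2/\{(\Delta v,0):v\in V\}\cong V.$$
Thus $\chi$ is rationally injective.

By (\ref{unipotent}), $(t-1)^{s+1}$ annihilates $\pi_{2s+1}Y(F)$. Its image under $\chi$ therefore lies in $\Pol_s$, and the dimensions agree.
\end{proof}

\begin{example}
The kernel of $(F_2)^n\to\Z$ is Stallings' finitely presented group~\cite{Stallings} when $n=3$. For $n\geq2$, repeated use of Lemma~\ref{rules}(2) shows that $\Sigma^nY(\{1\})$ is a summand of $Y((F_2)^n)$. By Theorem~\ref{EM} and Lemma~\ref{product}, $\Rd_{n+2i}$ of the kernel is rationally nonzero for all $i\geq0$. These groups have infinitely generated homology, however. The examples in the next section have finite classifying spaces.
\end{example}

\section{The failure of excision and periodicity}\label{negative}

Fix $k\geq1$, and write $N=N_k$, $A=A_k$ and $P=P_k$. The map $\theta$ of (\ref{theta}) is surjective, hence an automorphism. Let $\tau\in A$ be the stable letter, so that $\tau n\tau^{-1}=\theta(n)$ for $n\in N$, and let $\phi\colon A\to\Z$ be the projection.

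\begin{lemma}\label{groups}
Let $F=\langle\tau,c\rangle$ be free. Define elements of $F$ by $w_0=c$ and $w_{i+1}=\tau w_i\tau^{-1}w_i^{-1}$, and let $C=\langle\tau,w_k\rangle$.
\begin{enumerate}
\item $C$ is free on $\tau$ and $w_k$, it is a virtual retract of $F$, and $A\cong F*_C(C\times\langle b\rangle)$, with $\phi(\tau)=\phi(b)=1$ and $\phi(c)=0$.
\item $P\cong N\rtimes F_2$ is isomorphic to the kernel of $A\times F_2\to\Z$.
\item $P$ has a finite two-dimensional classifying space and is linear over $\Z$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Use the relations $\tau w_i\tau^{-1}=w_{i+1}w_i$ to eliminate $w_1,\dots,w_k$ from the presentation of $A$, and replace $\xi$ by $b=\xi^{-1}\tau$. The two remaining relations become $[b,\tau]=[b,w_k]=1$.

In $H_1(F_\infty)\cong\Z[t^{\pm1}]$ the class of $w_i$ is $(t-1)^i[c]$. Hence $w_{k+1}\neq1$, so $\tau$ and $w_k$ do not commute and they freely generate $C$. By Hall's theorem~\cite{Hall}, $C$ is a free factor of a finite index subgroup of $F$.

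(2) The double is $N\rtimes F_2$, with both generators acting by $\theta$. The kernel is $N\rtimes F_2$, with the generators acting by $\theta^{-1}$ and by the identity. These actions differ by a change of basis in $F_2$.

(3) The group $N\rtimes F_2$ is the fundamental group of a finite graph of finite graphs with injective edge maps, which is an aspherical $2$--complex. By (2), linearity of $P$ follows from linearity of $A$.

Let $X$ be a rose with fundamental group $F$, and let $Z\to X$ be an immersion of a finite connected graph representing $C$. Then $A$ is the fundamental group of the square complex $X\cup_Z(Z\times S^1)$. By Hall's theorem, $X$ has a finite regular cover $\widehat X$ in which every component $Z_i$ of the pullback of $Z$ embeds. The square complex then has the finite cover $\widehat X\cup\bigcup_i(Z_i\times S^1)$.

Take the right-angled Artin group with a generator for each edge $a$ of $\widehat X$ and a generator for each $i$, in which $a$ commutes with $i$ exactly when $a\subset Z_i$. The evident map from our cover to the Salvetti complex embeds each vertex link as a full subcomplex. It is therefore a local isometry, and it is injective on fundamental groups~\cite{HW}. Right-angled Artin groups are linear over $\Z$, and this property passes to subgroups and to finite extensions.
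\end{proof}

Proposition~\ref{centralizer}, Theorem~\ref{Lawson} and Lemma~\ref{free} now give
\begin{equation}\label{KA}
\K(A)\simeq\K(F)\vee\Sigma\K(C)\simeq\ku\vee\bigvee_3\Sigma\ku\vee\bigvee_2\Sigma^2\ku.
\end{equation}

\begin{proposition}\label{YA}
There is an isomorphism of graded $\Lambda$--modules
$$\pi_*Y(A,\phi)\otimes\Q\cong\Lambda\oplus\Sigma\Lambda\oplus\bigoplus_{i=0}^{k}\Sigma^{2i+1}\Lambda\ \oplus\ \bigoplus_{i=1}^\infty\Sigma^{2i}\Lambda/(\beta^k).$$
\end{proposition}

\begin{proof}
By Proposition~\ref{centralizer}, $Y(A)$ is the pullback of
$$Y(F)\longrightarrow Y(C)\longleftarrow Y(C\times\langle b\rangle).$$
Since $\phi(b)=1$, Lemma~\ref{rules}(1) identifies the right-hand term with $\K(C)$. The unit and restriction to the trivial subgroup split a copy of $\ku$ off every term, compatibly. This accounts for the summand $\Lambda$. By Lemma~\ref{free} and Proposition~\ref{polynomials}, the complementary summands of the three terms have rational homotopy only in odd degrees.

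Proposition~\ref{polynomials} applies both to $F=\langle\tau,c\rangle$ and to $C=\langle\tau,w_k\rangle$. As $\chi$ is natural, we can compute the two maps to $Y(C)$ in ordinary cohomology. Write $C_\infty=C\cap F_\infty$. Since $[w_k]=(t-1)^k[c]$, restriction from $H^1(F_\infty;\Q)=\Q^\Z$ to $H^1(C_\infty;\Q)=\Q^\Z$ is the operator $\Delta^k$.

The other map is the restriction
$$\K_{2s+1}(C)\otimes\Q=H^1(C;\Q)\longrightarrow H^1(C_\infty;\Q).$$
It sends the class taking the values $a$ on $w_k$ and $a'$ on $\tau$ to the constant function $a$. So the Mayer--Vietoris sequence identifies the remaining rational homotopy of $Y(A)$, in degrees $2s+1$ and $2s$ respectively, with the kernel and the cokernel of
$$\Pol_s\oplus\Q^2\longrightarrow\Pol_s,\qquad(f,a,a')\longmapsto\Delta^kf-a.$$

The kernel is isomorphic to $\Pol_{\min(s,k)}\oplus\Q$, and $\beta$ acts by the inclusions. These spaces form a free $\Lambda$--module, with generators in degrees $1,3,\dots,2k+1$ and one more in degree $1$.

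The cokernel is $\Pol_s/\Pol_{\max(s-k,0)}$. It has a basis consisting of the monomials of degree $i\geq1$ with $i\leq s\leq i+k-1$, and $\beta$ is again induced by inclusion. So the monomial of degree $i$ generates a summand $\Sigma^{2i}\Lambda/(\beta^k)$.
\end{proof}

We can now prove the main result.

\begin{theorem}\label{main}
The group $P_k=A_k*_{N_k}A_k$ is linear over $\Z$ and has a finite two-dimensional classifying space. The graded $\Lambda$--module $\K_*(P_k)\otimes\Q$ has a direct summand isomorphic to
\begin{equation}\label{summand}
\Lambda\oplus(\Sigma\Lambda)^4\oplus(\Sigma^2\Lambda)^4\oplus\bigoplus_{i=2}^{k+1}\Sigma^{2i}\Lambda\ \oplus\ \bigoplus_{i=1}^{\infty}\Sigma^{2i+1}\Lambda/(\beta^k).
\end{equation}
Moreover:
\begin{enumerate}
\item $\Rd_m(P_k)\otimes\Q\neq0$ for every $m\geq0$. For odd $m\geq 2k+1$, the Bott map $\K_m(P_k)\to\K_{m+2}(P_k)$ is rationally neither injective nor surjective.
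\item The kernels of $\Phi$ and $\alpha$ have positive rank in every odd degree $m\geq3$.
\item The map $\alpha$ is not rationally surjective in any even degree $0\leq m\leq 2k$.
\end{enumerate}
\end{theorem}

\begin{proof}
The group-theoretic claims are in Lemma~\ref{groups}, which also presents $P$ as the kernel of $A\times F_2\to\Z$. By Lemma~\ref{product} and Theorem~\ref{EM}, the module $\pi_*Y(A\times F_2)\otimes\Q$ is a direct summand of $\K_*(P)\otimes\Q$. By Lemma~\ref{rules}(2),
$$Y(A\times F_2)\simeq\K(A)\vee\Sigma Y(A).$$
Combining (\ref{KA}) with Proposition~\ref{YA} gives (\ref{summand}).

(1) The module (\ref{summand}) has generators in every odd degree and in the even degrees $0,2,\dots,2k+2$. So the cokernel of $\beta$ is nonzero in those degrees. The kernel of $\beta$ is nonzero in the degrees $2i+2k-1$ for $i\geq1$. By (\ref{LES}), $\Rd_m(P)\otimes\Q$ contains the cokernel in degree $m$ and surjects onto the kernel in degree $m-3$. The latter covers all even $m\geq2k+4$.

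(2) The module (\ref{summand}) has nonzero $\beta$--power torsion in each odd degree $m\geq3$. It is enough to see that $\beta$ acts injectively on the targets of $\alpha$ and $\Phi$ in nonnegative degrees. For $\alpha$ this is Bott periodicity.

The target of $\Phi$ is the pullback $X$ of $\K(A)\to\K(N)\leftarrow\K(A)$. By (\ref{KA}) and Lemma~\ref{free}, $\Rd_m(A)$ and $\Rd_m(N)$ vanish for $m>2$. So the cofiber of $\beta$ on $X$ has no homotopy above degree $2$, and $\beta$ is injective on $\pi_mX$ for $m\geq0$.

(3) The automorphism $\theta$ is unipotent on $H_1(N;\Q)$, and its coinvariants are spanned freely by $\xi$ and $w_0$. Hence $b_1(P)=4$. The Euler characteristic of $P=N\rtimes F_2$ is $k+1$, so $b_2(P)=k+4$. Thus $K^{-m}(BP)$ has rank $k+5$ for even $m$.

The automorphism $t$ of $P$ restricts to $\theta$ on $N$ and induces the identity on $F_2$. By the Hochschild--Serre spectral sequence it acts unipotently on $H^*(P;\Q)$. Since $\alpha$ commutes with $t$, it vanishes rationally on every primary component of $\K_*(P)\otimes\Q$ other than (\ref{summand}). In even degrees $m\leq2k$, the module (\ref{summand}) has dimension at most $k+4$.
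\end{proof}

\begin{remark}\label{questions}
The group $\Rd_d(P)$ is generated by classes of maps $S^d\to\M(P)$, and stably nullhomotopic maps represent zero~\cite{Ramras-gc}. So for every $d\geq1$ there is an $S^d$--family of unitary characters of $P_1$ that is not stably nullhomotopic, although $P_1$ has cohomological dimension two. For even $d\geq6$, the map $\K_d(P_1)\to\Rd_d(P_1)$ is not surjective, by Theorem~\ref{main}(1) and (\ref{LES}). In these dimensions some spherical family of characters does not come, even stably, from a family of representations.
\end{remark}

As an application, we transfer the failure of periodicity to two geometric classes of groups.

\begin{corollary}\label{geometric}
There are groups $G$ of each of the following kinds with $\Rd_m(G)\otimes\Q\neq0$ for all $m\geq0$:
\begin{enumerate}
\item the fundamental group of a bundle of closed orientable surfaces of genus three over the closed orientable surface of genus two;
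\item a torsion-free word-hyperbolic group.
\end{enumerate}
\end{corollary}

\begin{proof}
In each case we show that $\Rd(P_1)$ is a retract of $\Rd(G)$.

(1) Take $k=1$ and write $A=N\rtimes\langle b\rangle$. In the basis $x=\xi$, $y=w_1^{-1}\xi$, $c=w_0$ of $N$, conjugation by $b$ fixes $x$ and $y$ and sends $c$ to $y^{-1}cx$.

Start with a pair of pants, based at a point of one boundary circle, and let $x$ and $y$ be loops around the other two. Attach an orientable band joining those two circles, and let $c$ run across it. The resulting surface $S$ has fundamental group $N$. Conjugation by $b$ is induced by a product $f$ of Dehn twists, with suitable signs, about the curves in the pair of pants parallel to $x$ and $y$.

The double $DS$ of $S$ has genus three. The double of $f$ commutes with the inclusion $S\to DS$ and with the folding map $DS\to S$. Pull its mapping torus back to the genus two surface $M$, along a map $M\to S^1$ that induces a composite
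$$\pi_1M\longrightarrow F_2\longrightarrow\Z$$
in which the first map is a retraction. The resulting surface bundle has fundamental group $G=\pi_1(DS)\rtimes\pi_1M$, which retracts onto $N\rtimes F_2\cong P_1$.

(2) Ollivier and Wise~\cite{OW} showed that every finitely presented group is the quotient of a torsion-free hyperbolic group $G$ by a finitely generated normal subgroup $L$ with property~(T). Apply this to $P_1$, and let $\Gamma$ be a finite symmetric generating set of $L$.

There is an $\varepsilon>0$ such that, for every representation $\rho$ of $G$, the operator $\sum_{\gamma\in\Gamma}(1-\rho(\gamma))$ has spectrum in $\{0\}\cup[\varepsilon,\infty)$. Its kernel is the space of $L$--fixed vectors, which therefore varies continuously with $\rho$. So taking $L$--fixed vectors is a continuous homomorphism $\M(G)\to\M(P_1)$, and it is left inverse to pullback along $G\to P_1$.
\end{proof}

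\begin{remark}
Theorem~\ref{main} is a rational statement about unitary deformation $K$--theory. We have not computed the summand complementary to (\ref{summand}). The argument does not decide whether the groups $P_k$ are periodic in high degrees with finite coefficients, and it does not treat the general linear theory.
\end{remark}

\end{document}
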